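\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\tn}{|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{CutFEM Without Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unfitted finite element methods are stabilized because the domain may contain an arbitrarily small part of an element. We prove that such cuts can be avoided. Given a Lipschitz domain in $\IR^d$ and a shape regular simplicial mesh, the vertices near the boundary can be moved by at most $\delta$ times the local mesh size so that every active element has a fraction $c\delta^d$ of its volume in the domain. The order $\delta^d$ is sharp, and small cuts can be removed precisely for the domains that satisfy the measure density condition. A local resampling algorithm finds the mesh in a linear expected number of steps. The perturbation can also be chosen so that the inverse estimates on the cut elements grow only polynomially with the degree. On a fixed Cartesian grid we construct optimally approximating spline spaces, of any smoothness, whose functions are on each cut cell the exact polynomial continuation from an interior cell. In both settings Nitsche's method is quasi-optimal without stabilization terms, and the penalty threshold is independent of the differential operator.
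\end{abstract}

\section{Introduction}

In a cut finite element method \cite{HH02,BCHLM15} the boundary of the domain $\Omega$ passes freely through the mesh. The cut fraction $|T\cap\Omega|/|T|$ of an element may then be arbitrarily small, which destroys the uniform coercivity of Nitsche's method and the conditioning of the matrices. See \cite{dP23} for a review of this small cut problem. It is usually treated by adding a ghost penalty \cite{Bu10}, or by extending the discrete functions from the interior \cite{HRW01,JL13,BVM18}.

Burman, Hansbo, and Larson \cite{BHL} developed the second approach for nodal elements of any order and regularity. Their extension operator is $E_h=A_hF_h$. Here $F_h$ continues the polynomial on an interior element $S_h(T)$ to the cut element $T$, and $A_h$ restores conformity by averaging. Their aim was to have one stable space, so that no stabilization has to be designed for each element and each operator. The continuation $F_h$ is stable for all differential operators, since it commutes with them. The averaging does not preserve this property, see Remark \ref{rem:fail}, and the stability estimate in \cite{BHL} concerns the full tensors $\nabla^jv$.

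It would be simplest to have no small cuts at all. For a smooth, resolved boundary one can push the vertices away from the boundary, and node moving of this kind is used in practice \cite{FS17}. This does not suffice for nonsmooth domains, since a corner can enter an element through a face far from all vertices, and a Lipschitz boundary can have corners on all scales. Chen and Liu \cite{CL1,CL2} proved that cut Cartesian cells can be merged into large rectangles for smooth and piecewise smooth planar interfaces. They classify the possible cut patterns and couple the rectangles by a discontinuous Galerkin method. We know of no earlier result that removes the small cuts of a general Lipschitz domain from a conforming discretization.

We prove the following results, in every dimension $d\geq2$.
\begin{itemize}
\item An arbitrarily small relative perturbation of the vertices of a shape regular mesh removes all small cuts (Theorem \ref{thm:main}). The connectivity is unchanged and the mesh stays unfitted. Every piecewise polynomial space on the new mesh is stable as it stands. The hypothesis on the domain is necessary and the order of the bound is sharp (Proposition \ref{prop:sharp}).
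\item For a Lipschitz domain, one perturbation gives inverse estimates on $T\cap\Omega$ with constants $O(p^{d+3}\log^2(1+p))$ for all degrees $p$ (Theorem \ref{thm:hp}). A large cut fraction alone only gives exponential bounds. Stabilized methods with explicit dependence on $p$ are studied in \cite{BHLL26,Patch}. Our estimate needs no stabilization, no smoothness, and no relation between $h$ and $p$.
\item If the mesh is a fixed Cartesian grid, the map $S_h$ can be chosen so that exact polynomial continuation is compatible with conformity and optimal approximation, even for splines of maximal smoothness (Theorem \ref{thm:spline}).
\item In both settings Nitsche's method for $P^*Pu=f$ is quasi-optimal, with a penalty threshold that is the same for all constant coefficient operators $P$ of a given order (Theorem \ref{thm:nitsche}).
\end{itemize}

The proofs do not classify cuts. The event that an element meets $\Omega$ is monotone under dilation of the element, and a small dilation hardly changes the distribution of a randomly perturbed element. Hence it is unlikely that an element only just meets $\Omega$, whatever $\Omega$ looks like. The Lov\'asz local lemma then excludes this event for all elements at once.

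Several ingredients have precedents. Whitney \cite{Wh57} perturbed triangulations into general position relative to a smooth manifold. The local lemma has been used to perturb Delaunay triangulations \cite{BDG15,AL22}. That random cells have thin boundaries is familiar from harmonic analysis \cite{NTV03}. Our use of Gram determinants for high degrees is modelled on an argument for harmonic functions of polynomial growth \cite{Li97}.

The constants given by the local lemma are pessimistic, and we report no computations. We assume exact integration. Inf-sup conditions and locking are not addressed.

\paragraph{Outline:}
Section \ref{sec:mesh} removes the small cuts from simplicial meshes and proves the estimates for high degrees. Section \ref{sec:spline} constructs the extended spline spaces. Section \ref{sec:abstract} analyses Nitsche's method in a framework that covers both constructions, and Section \ref{sec:appl} gives applications.

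\section{Meshes Without Small Cuts}\label{sec:mesh}

\subsection{Perturbed Meshes}

\paragraph{The Domain and the Mesh.}
\begin{itemize}
\item Let $\Omega\subset\IR^d$ be bounded and open, with boundary $\Gamma$. We write $\|\cdot\|_\omega$ for the $L^2(\omega)$ norm and $B(x,t)$ for an open ball. The \emph{measure density condition} is
\begin{equation}\label{eq:density}
|\Omega\cap B(x,t)|\geq\kappa t^d,\qquad x\in\overline\Omega,\quad 0<t\leq r_0
\end{equation}
It holds for Lipschitz domains and, more generally, for all Sobolev extension domains \cite{HKT08}.
\item Let $\widetilde\mcT_h$ be a locally finite conforming triangulation of $\IR^d$ by closed simplices, with $h_T=\diam T\leq h$. Each $T$ contains a ball of radius $\sigma h_T$. The mesh may be graded, and only its part near $\Omega$ will matter.
\item For a vertex $z$ let $h_z=\min\{h_T:z\in T\}$. By shape regularity $h_T\leq Ch_z$ for $z\in T$, and each element shares a vertex with at most $N_0$ others. Here $C$ and $N_0$ depend only on $d$ and $\sigma$.
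\item An element is \emph{active} if it meets $\Omega$. The active elements form $\mcT_h$ and their union is $\Omega_h$. The notation $\lesssim$ hides constants that are independent of the mesh size and of the position of $\Omega$ in the mesh.
\end{itemize}

\paragraph{Perturbation and Dilation.}
\begin{itemize}
\item Let $0<\delta\leq\delta_0=\sigma/((d+1)\sqrt d)$. A \emph{$\delta$-perturbation} $\xi$ moves each vertex $z$ to $z+\xi_z$, with $\xi_z\in[-\delta h_z,\delta h_z]^d$. The perturbed element is denoted by $T_\xi$.
\item The hat functions satisfy $|\nabla\lambda_z|\leq1/(2\sigma h_T)$ on $T$, so $\sum_z\xi_z\lambda_z$ has Lipschitz constant at most $1/2$. Adding the identity gives a bi-Lipschitz map of $\IR^d$ onto itself. The $T_\xi$ therefore form a conforming mesh, and $T_\xi$ has diameter at most $3h_T/2$ and contains a ball of radius $\sigma h_T/2$.
\item For a simplex $K$ with barycentre $b_K$, let $K^s=b_K+\ee^s(K-b_K)$. The element $T_\xi$ contains the ball of radius $\sigma h_T/(d+1)$ around its barycentre. By convexity, with $c_1=\sigma/(\ee(d+1))$,
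\begin{equation}\label{eq:margin}
T_\xi^s+B(0,c_1(t-s)h_T)\subset T_\xi^t,\qquad -1\leq s<t\leq1
\end{equation}
\item An element $T$ is \emph{critical} for a compact set $X$ if $T_\xi^1$ meets $\partial X$ for some $\delta$-perturbation $\xi$. There are finitely many critical elements, and each is within distance $Ch_T$ of $\partial X$.
\end{itemize}

\subsection{Properties of Random Perturbations}

We use two known results. The first is the Lov\'asz local lemma, in the algorithmic form of Moser and Tardos \cite[Theorem 1.2]{MT10}.

\begin{lem}{\bf (Local Lemma).}\label{lem:LLL}
Consider finitely many independent random variables and $n$ events, each determined by some of the variables. Suppose that each event shares variables with at most $D\geq1$ others and has probability at most $1/(\ee(D+1))$. Then there are values of the variables for which none of the events occurs. Such values are found by drawing all variables and then, as long as some event occurs, redrawing the variables of one such event. The expected number of redraws is at most $n/D$.
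\end{lem}

The second is the Remez inequality of Brudnyi and Ganzburg \cite{BG73}. If $B$ is a ball and $\omega\subset B$ is measurable with $|\omega|\geq\theta|B|$, then $\sup_B|v|\leq(4d/\theta)^p\sup_\omega|v|$ for all $v\in\IP_p$. The subset of $\omega$ where $|v|^2\leq2\|v\|_\omega^2/|\omega|$ has at least half the measure of $\omega$. Applying the inequality to this subset gives
\begin{equation}\label{eq:remez}
\|v\|_B^2\leq(8d/\theta)^{2p+1}\|v\|_\omega^2,\qquad v\in\IP_p
\end{equation}

The next lemma is the basic estimate. It requires no regularity of $\Psi$.

\begin{lem}{\bf (Dilation).}\label{lem:dil}
Let the displacements of the vertices of $T$ be independent and uniformly distributed in their cubes. Let $\Psi$ be a Borel function of the vertices of a simplex, with values in $[0,1]$. There is $C_0=C_0(d,\sigma)\geq1$ such that
\begin{equation}
\boxed{\big|\mathbb E\,\Psi(T_\xi^s)-\mathbb E\,\Psi(T_\xi)\big|\leq C_0|s|/\delta,\qquad|s|\leq1}
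\end{equation}
\end{lem}

\begin{proof}
The vector $Y\in\IR^{d(d+1)}$ of the vertices of $T_\xi$ is uniformly distributed in a box $R$ with sides of length $2\delta h_z$. The vertex vector of $T_\xi^s$ is $\mathsf D_sY$. The linear map $\mathsf D_s$ is the identity on the $d$-dimensional space of coinciding vertices, and it is multiplication by $\ee^s$ on the $d^2$-dimensional space of configurations with barycentre zero. Thus $\mathsf D_sY$ is uniformly distributed in $\mathsf D_sR$, and $|\mathsf D_sR|=\ee^{sd^2}|R|$.

For $Y\in R$ we have $|\mathsf D_{-s}Y-Y|_\infty\leq3|s|h_T$. Let $R'$ be the possibly empty box obtained by moving all faces of $R$ inwards by $3|s|h_T$. Then $\mathsf D_{-s}R'\subset R$, so $R'\subset R\cap\mathsf D_sR$. Since $h_T\leq Ch_z$, we have $|R'|\geq(1-C|s|/\delta)|R|$. Both densities are at least $\ee^{-|s|d^2}/|R|$ on $R'$. The total variation distance between the two distributions is therefore at most
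\begin{equation}
1-\ee^{-|s|d^2}|R'|/|R|\leq d^2|s|+C|s|/\delta
\end{equation}
and the estimate follows.
\end{proof}

\subsection{Removal of the Small Cuts}

We first treat arbitrary compact sets.

\begin{thm}{\bf (Clearance).}\label{thm:clear}
There is $c_0=c_0(d,\sigma)>0$ with the following property. Let $X_1,\dots,X_J$ be compact sets, let $0<\delta\leq\delta_0$, and put $\eps=c_0\delta/J$. Then there is a $\delta$-perturbation $\xi$, which only moves vertices of critical elements, such that for all $T$ and $i$
\begin{equation}\label{eq:clear}
\boxed{T_\xi^{\eps}\cap X_i\neq\emptyset\quad\Longrightarrow\quad T_\xi^{-\eps}\cap X_i\neq\emptyset}
\end{equation}
\end{thm}

\begin{proof}
If $T$ is not critical for $X_i$, the connected set $T_\xi^\eps$ is contained in $X_i$ or disjoint from it. Then \eqref{eq:clear} holds for every $\xi$.

Displace the vertices of the elements that are critical for some $X_i$ independently and uniformly, and let $T$ be such an element. Let $\Psi(K)=1$ if $K$ meets $X_i$, and $\Psi(K)=0$ otherwise. Since $T_\xi^{-\eps}\subset T_\xi^\eps$, the probability that \eqref{eq:clear} fails for $T$ and $i$ equals
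\begin{equation}
\mathbb E\,\Psi(T_\xi^{\eps})-\mathbb E\,\Psi(T_\xi^{-\eps})
\end{equation}
By Lemma \ref{lem:dil} this is at most $2C_0\eps/\delta$. Take $c_0=1/(4\ee C_0(N_0+1))$ and sum over $i$. We get
\begin{equation}\label{eq:prob}
\Pr\big(\text{\eqref{eq:clear} fails for $T$ and some $i$}\big)\leq\frac1{2\ee(N_0+1)}
\end{equation}
This event depends only on the vertices of $T$, so Lemma \ref{lem:LLL} applies with $D=N_0$.
\end{proof}

\begin{thm}{\bf (No Small Cuts).}\label{thm:main}
Let $\Omega_1,\dots,\Omega_J$ be bounded open sets satisfying \eqref{eq:density}, let $h\leq r_0$, and let $0<\delta\leq\delta_0$. There is a $\delta$-perturbation $\xi$, which only moves vertices of critical elements, such that for all $T$ and $i$
\begin{equation}\label{eq:fat}
\boxed{T_\xi\cap\Omega_i=\emptyset\qquad\text{or}\qquad|T_\xi\cap\Omega_i|\geq\theta|T_\xi|}
\end{equation}
where $\theta=c(d,\sigma)\kappa(\delta/J)^d$. It is found by the following algorithm.
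\begin{enumerate}
\item Draw the displacements of the vertices of the critical elements at random.
\item While some element violates \eqref{eq:fat}, redraw the displacements of its vertices.
\end{enumerate}
The expected number of redraws is at most the number of critical elements.
\end{thm}

\begin{proof}
Take $X_i=\overline{\Omega_i}$. Suppose that $T_\xi$ meets $\Omega_i$ and satisfies \eqref{eq:clear}. Then there is $x\in T_\xi^{-\eps}\cap\overline{\Omega_i}$, and $B(x,c_1\eps h_T)\subset T_\xi$ by \eqref{eq:margin}. Hence
\begin{equation}
|T_\xi\cap\Omega_i|\geq\kappa(c_1\eps h_T)^d\geq\kappa(2c_1\eps/3)^d|T_\xi|
\end{equation}
This defines $\theta$. The event that $T$ violates \eqref{eq:fat} is thus empty for noncritical elements, and is contained in the event in \eqref{eq:prob} for critical ones. Apply Lemma \ref{lem:LLL} to these events.
\end{proof}

The algorithm only needs the cut volumes, and a redraw changes at most $N_0+1$ elements.

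\begin{prop}{\bf (Sharpness).}\label{prop:sharp}
\begin{enumerate}
\item Suppose that for each $h\leq h_0$ there is a mesh with $h_T\leq h$ and $|T|\geq ch^d$ whose active elements have cut fraction at least $\theta$. Then $\Omega$ satisfies \eqref{eq:density}.
\item For every element $T$ and every $\delta\leq\delta_0$ there is a half space $H$ such that all $\delta$-perturbations satisfy $0<|T_\xi\cap H|\leq(3\sqrt d\,\delta/\sigma)^d|T_\xi|$.
\end{enumerate}
\end{prop}

\begin{proof}
1. A point $x\in\Omega$ lies in an active element, so $|\Omega\cap B(x,h)|\geq\theta ch^d$. By continuity this also holds for $x\in\overline\Omega$.

2. Let $z$ be a vertex of $T$ and let $\nu$ be the unit normal of the opposite face that points towards $z$. Put
\begin{equation}
H=\{x:\nu\cdot(x-z)>-2\sqrt d\,\delta h_T\}
\end{equation}
Then $z+\xi_z\in H$. Measured along $\nu$, all points of $H$ lie less than $3\sqrt d\,\delta h_T$ below $z+\xi_z$, while the other vertices of $T_\xi$ lie at least $\sigma h_T$ below it. Thus $T_\xi\cap H$ is contained in the image of $T_\xi$ under the homothety with centre $z+\xi_z$ and ratio $3\sqrt d\,\delta/\sigma$.
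\end{proof}

\begin{rem}
The mesh in Theorem \ref{thm:clear} tolerates changes of the geometry. Let $J=1$, $X_1=\overline\Omega$, and let $\Omega$ and $\Omega'$ satisfy \eqref{eq:density}. Suppose that their Hausdorff distance is at most $c_1\eps\min_Th_T/2$. If $T_\xi$ meets either set, then \eqref{eq:margin} and \eqref{eq:clear} show that it contains a ball of radius $c_1\eps h_T/2$ centred in $\overline{\Omega'}$, and likewise for $\overline\Omega$. So the two sets have the same active elements and neither has small cuts. This applies to approximate geometries, and to moving domains over time intervals of length proportional to the mesh size.
\end{rem}

\subsection{Inverse Estimates for High Degrees}

Let $\Omega$ be a Lipschitz domain. This means that there are $r_0$ and $L$ such that, in each ball $B(x_0,r_0)$ with $x_0\in\Gamma$ and after a rotation, $\Omega$ coincides with the subgraph $\{x_d<g(x')\}$ of an $L$-Lipschitz function.

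Even a large cut $T\cap\Omega$ may have tiny components on which polynomials concentrate, and \eqref{eq:remez} only gives bounds that are exponential in $p$. We obtain polynomial bounds by applying Lemma \ref{lem:dil} to a second monotone quantity.

\begin{thm}{\bf (Polynomial Growth in the Degree).}\label{thm:hp}
Let $\Omega$ be a bounded Lipschitz domain, $0<\delta\leq\delta_0$, and $h\leq c(d,\sigma)r_0$. There is a $\delta$-perturbation satisfying \eqref{eq:fat} such that, for all active elements, all $p\geq1$, and all $v\in\IP_p$,
\begin{equation}\label{eq:hp}
\boxed{h_T\|v\|^2_{T_\xi\cap\Gamma}\lesssim\Lambda_p\|v\|^2_{T_\xi\cap\Omega},\qquad
h_T\|\nabla v\|_{T_\xi\cap\Omega}\lesssim\Lambda_p\|v\|_{T_\xi\cap\Omega}}
\end{equation}
Here $\Lambda_p=p^{d+3}\log^2(1+p)$, and the hidden constants depend only on $d$, $\sigma$, $\delta$, and $L$.
\end{thm}

\begin{proof}
An active element that is not critical lies in $\Omega$, and \eqref{eq:hp} follows from the usual inverse inequality on a simplex \cite{Sch98}. For a critical element $T$, fix a ball $B_T$ of radius $Ch_T$ that contains $T_\xi^1$ for all $\xi$.

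\paragraph{Step 1: Gram Determinants.}
For a simplex $K$, let $G_p(K)$ be the Gram matrix in $L^2(K\cap\Omega\cap B_T)$ of an $L^2(B_T)$-orthonormal basis of $\IP_p$. Then $0\leq G_p(K)\leq I$. If $T_\xi$ is active and satisfies \eqref{eq:fat}, then \eqref{eq:remez} gives
\begin{equation}\label{eq:tau}
G_p(T_\xi)\geq\tau_pI,\qquad\tau_p=(c\theta)^{2p+1}
\end{equation}
with a small constant $c=c(d,\sigma)$. The function
\begin{equation}
\Psi_p(K)=\log\det\big(I+\tau_p^{-1}G_p(K)\big)
\end{equation}
is increasing under inclusion. It takes values in $[0,L_p]$, where
\begin{equation}
L_p=\dim\IP_p\cdot\log(1+\tau_p^{-1})\lesssim p^{d+1}
\end{equation}
Apply Lemma \ref{lem:dil} to $\Psi_p/L_p$, and then Markov's inequality to the nonnegative increment. For $0<s\leq1$ we get
\begin{equation}\label{eq:incr}
\Pr\big(\Psi_p(T_\xi^s)-\Psi_p(T_\xi)>\log2\big)\leq\frac{C_0L_ps}{\delta\log2}
\end{equation}

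\paragraph{Step 2: Choice of the Perturbation.}
For $j\geq0$ use \eqref{eq:incr} with $p=2^j$ and
\begin{equation}
s=s_j=\frac{c_2\delta}{L_{2^j}(j+1)^2}
\end{equation}
If $c_2=c_2(d,\sigma)$ is small, the sum over $j$ of these probabilities is at most $1/(2\ee(N_0+1))$. Assign to $T$ the union of all these events and the event in \eqref{eq:prob}, with $X_1=\overline\Omega$. Lemma \ref{lem:LLL} gives a perturbation for which none of them occurs.

Let $T_\xi$ be active and $p=2^j$. Put $M=I+\tau_p^{-1}G_p(T_\xi)$ and $M'=I+\tau_p^{-1}G_p(T_\xi^{s_j})$. The eigenvalues of $M^{-1}M'$ are at least $1$ and their product is at most $2$. Hence $M'\leq2M$, and \eqref{eq:tau} gives
\begin{equation}
G_p(T_\xi^{s_j})\leq2\tau_pI+2G_p(T_\xi)\leq4G_p(T_\xi)
\end{equation}
For a general degree $p$, choose $j$ with $p\leq2^j<2p$. We have proved that
\begin{equation}\label{eq:doubling}
\|v\|_{T_\xi^{s_j}\cap\Omega}\leq2\|v\|_{T_\xi\cap\Omega},\qquad v\in\IP_p
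\end{equation}
The length $\rho=c_1s_jh_T$ satisfies $p^2/\rho\lesssim\Lambda_p/h_T$.

\paragraph{Step 3: Reduction to One Dimension.}
The ball $B_T$ meets $\Gamma$, so $\Omega$ is a subgraph in $B_T$. Let $\nu=(\nu',\nu_d)$ be a unit vector with $-\nu_d>L|\nu'|$. By \eqref{eq:margin},
\begin{equation}\label{eq:segments}
x+t\nu\in T_\xi^{s_j}\cap\Omega,\qquad x\in T_\xi\cap\overline\Omega,\quad0<t<\rho
\end{equation}
On an interval $I$ of length at least $\rho$, a polynomial $q$ of degree $p$ satisfies \cite{Sch98}
\begin{equation}\label{eq:1d}
\sup_I|q|^2\lesssim p^2\rho^{-1}\|q\|_I^2,\qquad\|q'\|_I\lesssim p^2\rho^{-1}\|q\|_I
\end{equation}
Apply the first bound on the vertical segments in \eqref{eq:segments} that start on $T_\xi\cap\Gamma$, and integrate in $x'$. This gives
\begin{equation}
\|v\|^2_{T_\xi\cap\Gamma}\lesssim p^2\rho^{-1}\|v\|^2_{T_\xi^{s_j}\cap\Omega}
\end{equation}

Next consider a line parallel to $\nu$. The segments in \eqref{eq:segments} on this line unite to finitely many disjoint intervals of length at least $\rho$. They cover the part of $T_\xi\cap\Omega$ on the line, except for finitely many points. The second bound in \eqref{eq:1d} and Fubini's theorem give
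\begin{equation}
\|\nu\cdot\nabla v\|_{T_\xi\cap\Omega}\lesssim p^2\rho^{-1}\|v\|_{T_\xi^{s_j}\cap\Omega}
\end{equation}
Use this for $d$ linearly independent directions $\nu$ that depend only on $L$. Both estimates in \eqref{eq:hp} now follow from \eqref{eq:doubling}.
\end{proof}

We do not claim that the exponent $d+3$ is optimal.

\section{Exactly Extended Spline Spaces}\label{sec:spline}

Tensor product spaces give elements of any regularity, but their vertices cannot be moved individually. In this section the grid stays fixed. We instead choose at random which knots to keep near the boundary.

\subsection{The Discrete Extension Operator}

\paragraph{The Mesh and the Spline Space.}
\begin{itemize}
\item Assume the \emph{corkscrew condition}: for $x\in\overline\Omega$ and $0<t\leq r_0$, the set $\Omega\cap B(x,t)$ contains a ball of radius $\kappa t$. Lipschitz domains have this property.
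\item Let $\mcT_h$ be the active closed cells of the grid $h\IZ^d$. Let $\mcT_{h,I}$ be the cells contained in $\Omega$, and $\mcT_{h,B}=\mcT_h\setminus\mcT_{h,I}$.
\item Let $V_h$ be the restriction to $\Omega_h$ of the tensor product splines of degree $k\geq1$ in each variable and smoothness $C^r$, $0\leq r\leq k-1$. This includes Lagrange elements, Hermite splines, and splines of maximal smoothness.
\item We expand splines in B-splines, $v=\sum_ic_i(v)B_i$. Each $B_i$ is supported in a box with sides at most $(k+1)h$. The B-splines that do not vanish on a cell $T$ form a basis of $\IQ_k(T)$, and so
\begin{equation}\label{eq:dual}
|c_i(v)|\lesssim h^{-d/2}\|v\|_T,\qquad T\subset\supp B_i
\end{equation}
\item As in \cite{BHL}, $(v|_T)^e$ is the polynomial on $\IR^d$ that agrees with $v$ on $T$.
\end{itemize}

\begin{thm}{\bf (Exact Extension).}\label{thm:spline}
Let $h\leq c(d,k,\kappa)r_0$. There is an index set $I$, which contains all B-splines supported in $\Omega$ at distance at least $Ch$ from $\Gamma$, a map $S_h:\mcT_{h,B}\to\mcT_{h,I}$ with $\diam(T\cup S_h(T))\lesssim h$, and a linear operator
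\begin{equation}
E_h:V_{h,I}=\operatorname{span}\{B_i:i\in I\}\to V_h
\end{equation}
whose range $V_h^E$ has the following properties.
\begin{enumerate}
\item $c_i(E_hv)=c_i(v)$ for $i\in I$.
\item For all $v\in V_h^E$ and $T\in\mcT_{h,B}$,
\begin{equation}\label{eq:exact}
\boxed{v|_T=(v|_{S_h(T)})^e|_T}
\end{equation}
\item The functions $\varphi_i=E_hB_i$, $i\in I$, have supports of diameter at most $Ch$, and
\begin{equation}
\Big\|\sum_{i\in I}c_i\varphi_i\Big\|_\Omega^2\sim h^d\sum_{i\in I}c_i^2
\end{equation}
\item There is a linear operator $\pi_h:L^2(\Omega)\to V_h^E$ such that, for $u\in H^s(\IR^d)$ and $T\in\mcT_h$,
\begin{equation}\label{eq:interp}
\boxed{\|\nabla^j(u-\pi_hu)\|_T\lesssim h^{s-j}\|\nabla^su\|_{B_T},\qquad0\leq j\leq s\leq k+1}
\end{equation}
where $B_T\supset T$ is a ball of radius $Ch$.
\end{enumerate}
All constants depend only on $d$, $k$, and $\kappa$.
\end{thm}

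In the notation of \cite{BHL}, equation \eqref{eq:exact} says that $V_h^E\subset V_h\cap W_h^E$, where $W_h^E$ is the discontinuous space produced by $F_h$. Thus, for a suitable $S_h$, the conforming part of that space already has full approximation order.

For the proof we scale to $h=1$. We write $U^{[t]}=U+[-t,t]^d$, and $\mcS$ is the space of splines of degree $k$ and maximal smoothness. Let $K=(K_1,\dots,K_d)$ be sets of integers and let $U$ be a box with integer corners. We say that $s\in\mcS$ \emph{has knots in $K$ on $U$} if it is a polynomial on each of the boxes into which the hyperplanes $x_i=t$, $t\in K_i$, divide $U$.

\subsection{Construction of the Gluing Operator}

\paragraph{Cutoff Operators.}
Multiplication by a cutoff function would raise the degree, so we use a substitute. In one variable, take an interval $[a,b]$ with integer end points, an integer $w$, and integer knots
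\begin{equation}
a-w\leq t_k^-<\dots<t_0^-<a,\qquad b<t_0^+<\dots<t_k^+\leq b+w
\end{equation}
Let $q$ be the polynomial piece of a spline $s$ on $[b-1,b]$. It has a unique expansion $q=\sum_{j=0}^k\gamma_j(x-t_j^+)^k$. Define
\begin{equation}
Rs=s\quad\text{on }[a,b],\qquad Rs=q-\sum_{j=0}^k\gamma_j(x-t_j^+)_+^k\quad\text{on }[b,\infty)
\end{equation}
and use the mirrored formula on $(-\infty,a]$. Then $Rs$ is $C^{k-1}$ and vanishes outside $[a-w,b+w]$. Its knots are among the $t_j^\pm$ and the knots of $s$.

For a box $Q$ with integer corners, let $R$ be the tensor product of such operators, with knot sets $\tau=(\tau_1,\dots,\tau_d)$. It maps $\mcS$ to $\mcS$ and has three properties.
\begin{description}
\item[R1] $Rs=s$ on $Q$, and $Rs=0$ outside $Q^{[w]}$.
\item[R2] $\|Rs\|_{L^\infty(T)}\leq C(d,k,w)\|s\|_{L^\infty(T^{[w]})}$ for every cell $T$.
\item[R3] If $s$ has knots in $K$ on $U^{[w]}$, then $Rs$ has knots in $K\cup\tau$ on $U$.
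\end{description}
R1 is immediate. For R2, note that on a cell $T\subset Q^{[w]}$ the function $Rs$ is determined by $s$ on the nearest cell of $Q$, through one of finitely many linear maps. For R3, note that $s$ agrees on $U^{[w]}$ with a sum of products of univariate splines with knots in $K_1,\dots,K_d$. By R2 we may replace $s$ by this sum, and $R$ acts on each factor separately.

\paragraph{Blocks.}
\begin{itemize}
\item Let $N$ be an integer, to be fixed in Lemma \ref{lem:knots}. Put $w=(k+1)N$ and $\ell=2^{d+3}w$. The \emph{blocks} are the cubes $Q_\mu=\ell(\mu+[0,1]^d)$, $\mu\in\IZ^d$. Let $\mcN(\mu)=\{\mu':|\mu'-\mu|_\infty\leq1\}$.
\item Let $R_\mu$ be a cutoff operator for the box $Q_\mu^{[2^dw]}=\prod_i[a_i,b_i]$, with knots
\begin{equation}\label{eq:knots}
t^+_{\mu,i,j}\in b_i+jN+\{1,\dots,N\},\qquad t^-_{\mu,i,j}\in a_i-jN-\{1,\dots,N\}
\end{equation}
for $1\leq i\leq d$ and $0\leq j\leq k$. Let $K(\mu)$ collect the knots of all $R_{\mu'}$ with $\mu'\in\mcN(\mu)$.
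\item Let $U_\mu=\prod_i[t^-_{\mu,i,0},t^+_{\mu,i,0}]$. Then $Q_\mu\subset U_\mu\subset Q_\mu^{[(2^d+1)w]}$. The boxes into which $K(\mu)$ divides $U_\mu$ are the \emph{macro elements} of $\mu$. They are unions of cells.
\item Colour the blocks by $\mu$ modulo $2$, with colours $c=1,\dots,2^d$. Since $2(2^d+1)w<\ell$, functions $R_\mu s$ that belong to different blocks of one colour have disjoint supports.
\end{itemize}

\paragraph{Definition.}
Given a family $\mathbf p=(p_\mu)$ of polynomials in $\IQ_k$, set $g_0=0$ and
\begin{equation}\label{eq:glue}
\boxed{g_c=g_{c-1}+\sum_{\mu\text{ of colour }c}R_\mu(p_\mu-g_{c-1}),\qquad G\mathbf p=g_{2^d}\in\mcS}
\end{equation}

\begin{lem}{\bf (Gluing).}\label{lem:glue}
The operator $G$ is linear, and for every $\mu$ the following hold.
\begin{enumerate}
\item $\|G\mathbf p\|_{L^\infty(U_\mu)}\leq C(d,k,N)\max_{\mu'\in\mcN(\mu)}\|p_{\mu'}\|_{L^\infty(Q_\mu)}$.
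\item $G\mathbf p$ is a polynomial on each macro element of $\mu$.
\item If $p_{\mu'}=q$ for all $\mu'\in\mcN(\mu)$, then $G\mathbf p=q$ on $Q_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_c=U_\mu^{[(2^d-c)w]}$. Then $Y_c^{[w]}=Y_{c-1}$ and $Y_c\subset Q_\mu^{[(2^{d+1}+1)w]}$. If $\mu'\notin\mcN(\mu)$, the distance between $Q_{\mu'}$ and $Q_\mu$ in the maximum norm is at least $\ell>(3\cdot2^d+2)w$. By R1, such a block does not contribute to \eqref{eq:glue} on $Y_c$.

Induction over $c$ with R2 now bounds $g_c$ on $Y_c$ by the polynomials $p_{\mu'}$, $\mu'\in\mcN(\mu)$. Induction with R3 shows that $g_c$ has knots in $K(\mu)$ on $Y_c$. Since $Y_{2^d}=U_\mu$, this proves the first two statements.

For the third, the first statement allows us to assume that $p_{\mu'}=q$ for all $\mu'$. The error $e_c=q-g_c$ then satisfies
\begin{equation}
e_c=e_{c-1}-\sum_{\mu'\text{ of colour }c}R_{\mu'}e_{c-1}
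\end{equation}
If $c$ is the colour of $\mu$, then $e_c=0$ on $Q_\mu^{[2^dw]}$, by R1 and the disjoint supports. By R2, each later step shrinks the box on which the error vanishes by at most $w$. There are fewer than $2^d$ later steps, so $e_{2^d}=0$ on $Q_\mu$.
\end{proof}

\subsection{Choice of the Knots}

A \emph{boundary block} is a block that meets $\Gamma$.

\begin{lem}{\bf (Large Macro Elements).}\label{lem:knots}
There is $N=N(d,k,\kappa)$, and a choice of the knots \eqref{eq:knots}, such that every macro element of a boundary block that meets $\Omega$ contains a cell of $\mcT_{h,I}$.
\end{lem}

\begin{proof}
Draw the knots independently and uniformly, and put $a=\lceil2\sqrt d/\kappa\rceil$. Fix a boundary block $\mu$. In each direction $i$, the set $K_i(\mu)$ consists of the values of $N_1=2(k+1)3^d$ random variables. Select an ordered pair $(y_i,z_i)$ of distinct such variables for each $i$, and put
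\begin{equation}
M=\prod_i[y_i,z_i],\qquad M^-=\prod_i[y_i+a,z_i-a]
\end{equation}
where a reversed interval is empty.

Shifting one variable by $a$ changes its distribution by at most $a/N$ in total variation. Since $M^-\subset M$, the probability that $M$ meets $\overline\Omega$ while $M^-$ does not is
\begin{equation}
\Pr(M\cap\overline\Omega\neq\emptyset)-\Pr(M^-\cap\overline\Omega\neq\emptyset)\leq2da/N
\end{equation}
Assign to $\mu$ the union of these events over the at most $N_1^{2d}$ selections. The events of $\mu$ and $\mu'$ share variables only if $|\mu-\mu'|_\infty\leq2$. If $N\geq2\ee\,da\,5^dN_1^{2d}$, Lemma \ref{lem:LLL} gives knots for which none of the events occurs.

The faces of $U_\mu$ lie at knots, so every macro element of $\mu$ is one of the boxes $M$. If it meets $\Omega$, there is $x\in M^-\cap\overline\Omega$, and $B(x,a)\subset M$. By the corkscrew condition, $M\cap\Omega$ contains a ball of radius $2\sqrt d$, and therefore a cell.
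\end{proof}

\subsection{Construction of $E_h$}

\paragraph{Definition.}
\begin{itemize}
\item Fix $N$ and the knots as in Lemma \ref{lem:knots}, and let
\begin{equation}
I=\{i:\supp B_i\subset\Omega,\ \dist(\supp B_i,\Gamma)>2\sqrt d\,\ell\}
\end{equation}
Since $\diam U_\mu\leq2\sqrt d\,\ell$, these B-splines vanish on $U_\mu$ for every boundary block $\mu$.
\item Call a cell \emph{deep} if all B-splines that do not vanish on it have indices in $I$. A cell that contains the centre of a ball of radius $(2\ell+k+2)\sqrt d$ in $\Omega$ is deep. By the corkscrew condition and the bound on $h$, every point of $\overline\Omega$ is within distance $C(d,k,\kappa)$ of a deep cell.
\item For each $\mu$ with $\dist(Q_\mu,\Omega)\leq\sqrt d\,\ell$, choose a deep cell $T_\mu$ with $\dist(T_\mu,Q_\mu)\lesssim1$, and set $p_\mu(v)=(v|_{T_\mu})^e$. For the other $\mu$ set $p_\mu(v)=0$.
\item For $v\in V_{h,I}$ define
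\begin{equation}\label{eq:Eh}
\boxed{E_hv=v+\sum_{i\notin I}c_i\big(G\mathbf p(v)\big)B_i\qquad\text{on }\Omega_h}
\end{equation}
This makes sense because every function in $\mcS$ is a $C^r$ spline.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:spline}]
Property 1 is clear from \eqref{eq:Eh}.

A cell $T\in\mcT_{h,B}$ meets $\Gamma$, so it lies in a macro element $M$ of a boundary block $\mu$. Since $M$ meets $\Omega$, it contains an interior cell, which we take as $S_h(T)$. The B-splines with index in $I$ vanish on $U_\mu$, so the right hand side of \eqref{eq:Eh} equals $G\mathbf p(v)$ there. By Lemma \ref{lem:glue} this is a single polynomial on $M$. This proves property 2.

By \eqref{eq:dual} and the first part of Lemma \ref{lem:glue}, every B-spline $B_i$ that does not vanish on $\Omega_h$ satisfies
\begin{equation}\label{eq:local}
|c_i(E_hv)|\lesssim\max\{|c_j(v)|:j\in I,\ \dist(\supp B_i,\supp B_j)\leq C\}
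\end{equation}
This gives the bound on the supports and the upper bound in property 3. The lower bound follows from property 1 and \eqref{eq:dual}, since $\supp B_i\subset\Omega$ for $i\in I$.

For $i\in I$ choose a cell in $\supp B_i$. Let $\lambda_i(u)$ be the coefficient of $B_i$ in the $L^2$ projection of $u$ onto $\IQ_k$ on that cell. Put
\begin{equation}
\pi_hu=E_h\sum_{i\in I}\lambda_i(u)B_i
\end{equation}
By \eqref{eq:dual} and \eqref{eq:local}, $\|\pi_hu\|_T\lesssim\|u\|_{B_T\cap\Omega}$.

Now let $u=q\in\IQ_k$. Then $v=\sum_{i\in I}c_i(q)B_i$ equals $q$ on all deep cells. Hence $p_{\mu'}(v)=q$ for all neighbours $\mu'$ of a block that meets $\Omega$. The third part of Lemma \ref{lem:glue} gives $G\mathbf p(v)=q$ on $\Omega_h$, and so $\pi_hq=q$ on $\Omega_h$. Estimate \eqref{eq:interp} follows from the Bramble--Hilbert lemma on $B_T$, the inverse inequality on $T$, and scaling.
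\end{proof}

\section{Abstract Framework for Nitsche's Method}\label{sec:abstract}

Let $\Omega$ be a bounded Lipschitz domain and let $h\leq\min(1,h_0)$ with $h_0$ small enough. From now on $V_h$ is a space of possibly vector valued piecewise polynomials of bounded degree on a shape regular active mesh $\mcT_h$. We make one assumption about the cuts.
\begin{description}
\item[A] For each $T\in\mcT_h$ there is a set $\omega_T\subset\Omega$ such that every $v\in V_h$ is given by the same polynomial on $T$ and on $\omega_T$. These sets have bounded overlap, and $|\omega_T|\gtrsim h_T^d$ and $\diam(T\cup\omega_T)\lesssim h_T$.
\end{description}
On the mesh of Theorem \ref{thm:main}, \emph{every} such space satisfies A, with $\omega_T=T\cap\Omega$. The space $V_h^E$ of Theorem \ref{thm:spline} satisfies A with $\omega_T=S_h(T)$ for cut cells and $\omega_T=T$ for interior cells.

\subsection{Stability for All Operators}

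Let $P=\sum_{|\gamma|\leq m}P_\gamma\partial^\gamma$ be a differential operator with constant real matrix coefficients. It acts elementwise on $V_h$. We do not assume ellipticity.

\begin{lem}{\bf (Stability).}\label{lem:stab}
If A holds, then for all $v\in V_h$ and $T\in\mcT_h$
\begin{equation}\label{eq:stab}
\boxed{\|Pv\|_T\lesssim\|Pv\|_{\omega_T},\qquad\|Pv\|_{\Omega_h}\lesssim\|Pv\|_\Omega}
\end{equation}
with constants that are independent of $P$.
\end{lem}

\begin{proof}
Each component of $Pv$ is one polynomial of bounded degree on $T\cup\omega_T$. Apply \eqref{eq:remez} on a ball of radius $Ch_T$ that contains this set, and sum over $T$.
\end{proof}

\begin{rem}\label{rem:fail}
The extension implemented in \cite[Section 5]{BHL} does not satisfy \eqref{eq:stab}. Take bilinear elements with $1/h\geq4$ an integer, and let
\begin{equation}
\Omega=\big((-1,1)^2\setminus[0,1)^2\big)+(-\eta,\eta)^2,\qquad0<\eta<h/2
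\end{equation}
Extend the function that equals $\max(y,0)$ on the interior cells. The node $(0,h)$ keeps its value $h$. The node $(2h,h)$ gets the value $0$, since the nearest interior cells lie below the $x$-axis. Thus $\|\partial_xv\|_{\Omega_h}\gtrsim h$. On the other hand $\partial_xv$ is bounded and vanishes on the interior cells, so $\|\partial_xv\|_\Omega\to0$ as $\eta\to0$.
\end{rem}

\subsection{Properties of the Abstract Method}

Moving the derivatives one at a time gives a Green's formula
\begin{equation}\label{eq:green}
(z,Pw)_\Omega=(P^*z,w)_\Omega+\sum_{|\alpha|<m}(\partial^\alpha z,\mathcal B_\alpha w)_\Gamma,\qquad z,w\in H^m(\Omega)
\end{equation}
The operator $\mathcal B_\alpha$ has order at most $m-1-|\alpha|$. Its coefficients are sums of terms $\pm n_iP_\gamma$, where $n$ is the outer normal. Let $u\in H^{2m}(\Omega)$ solve
\begin{equation}
P^*Pu=f\quad\text{in }\Omega,\qquad\mathcal B_\alpha u=g_\alpha\quad\text{on }\Gamma,\quad|\alpha|<m
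\end{equation}

Assume that the functions in $V_h$ are restrictions of $C^{m-1}$ piecewise polynomials. Assign each point of $\Gamma$, in a measurable way, to an active element $T$ that contains it. Derivatives at that point are taken in $T$, and $\mathsf h=h_T$ there. Following the abstract form of the method in \cite{BHL}, define
\begin{align}
a_\Gamma(v,w)&=\sum_{|\alpha|<m}(\partial^\alpha Pv,\mathcal B_\alpha w)_\Gamma\\
b(v,w)&=\sum_{|\alpha|<m}(\mathsf h^{-2|\alpha|-1}\mathcal B_\alpha v,\mathcal B_\alpha w)_\Gamma\\
a_h(v,w)&=(Pv,Pw)_\Omega-a_\Gamma(v,w)-a_\Gamma(w,v)+\beta b(v,w)\\
l_h(w)&=(f,w)_\Omega+\sum_{|\alpha|<m}\big(g_\alpha,\beta\mathsf h^{-2|\alpha|-1}\mathcal B_\alpha w-\partial^\alpha Pw\big)_\Gamma
\end{align}
The method reads: find $u_h\in V_h$ such that
\begin{equation}\label{eq:method}
a_h(u_h,w)=l_h(w)\qquad\forall w\in V_h
\end{equation}
We use the seminorms $\|v\|_b^2=b(v,v)$ and
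\begin{equation}
|v|_\Gamma^2=\sum_{|\alpha|<m}\|\mathsf h^{|\alpha|+1/2}\partial^\alpha Pv\|_\Gamma^2,\qquad
\tn v\tn^2=\|Pv\|_\Omega^2+\beta^{-1}|v|_\Gamma^2+\beta\|v\|_b^2
\end{equation}

\begin{thm}\label{thm:nitsche}
Assume A. There is $\beta_0$, independent of the mesh size, the cuts, and the coefficients of $P$, such that for $\beta\geq\beta_0$ the problem \eqref{eq:method} has a solution and
\begin{equation}\label{eq:cea}
\boxed{\tn u-u_h\tn\leq6\inf_{v\in V_h}\tn u-v\tn}
\end{equation}
The solution is unique if $\tn\cdot\tn$ is a norm on $V_h$. On the mesh of Theorem \ref{thm:hp}, for polynomials of degree at most $p$, one may take $\beta_0=C\Lambda_p^{2m-1}$ with $C$ independent of $p$.
\end{thm}

\begin{proof}
The surface measure of $T\cap\Gamma$ is at most $Ch_T^{d-1}$. Inverse inequalities on the full element and Lemma \ref{lem:stab} give, for $v\in V_h$,
\begin{equation}
h_T^{2|\alpha|+1}\|\partial^\alpha Pv\|^2_{T\cap\Gamma}
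\lesssim h_T^{2|\alpha|+d}\|\partial^\alpha Pv\|^2_{L^\infty(T)}
\lesssim\|Pv\|_T^2\lesssim\|Pv\|^2_{\omega_T}
\end{equation}
Hence $|v|_\Gamma^2\leq C_I\|Pv\|_\Omega^2$ on $V_h$, with $C_I$ independent of $P$. On the mesh of Theorem \ref{thm:hp} we instead use the first estimate in \eqref{eq:hp} once and the second $|\alpha|$ times. This gives $C_I\lesssim\Lambda_p^{2m-1}$.

Take $\beta_0=4C_I$. Since $|a_\Gamma(v,w)|\leq|v|_\Gamma\|w\|_b$, we have $|a_h(v,w)|\leq2\tn v\tn\,\tn w\tn$ on $H^{2m}(\Omega)+V_h$. For $v\in V_h$,
\begin{equation}
a_h(v,v)\geq\tfrac12\|Pv\|_\Omega^2+(\beta-2C_I)\|v\|_b^2
\geq\tfrac12\big(\|Pv\|_\Omega^2+\beta\|v\|_b^2\big)\geq\tfrac25\tn v\tn^2
\end{equation}
Formula \eqref{eq:green} with $z=Pu$ shows that $a_h(u,w)=l_h(w)$ for $w\in V_h$. In particular $l_h$ vanishes on the kernel of $a_h$ in $V_h$, which is $\{w:\tn w\tn=0\}$. So \eqref{eq:method} is solvable, uniquely up to this kernel. Finally, for $v\in V_h$,
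\begin{equation}
\tfrac25\tn u_h-v\tn^2\leq a_h(u-v,u_h-v)\leq2\tn u-v\tn\,\tn u_h-v\tn
\end{equation}
and the triangle inequality gives \eqref{eq:cea}.
\end{proof}

\paragraph{Error Estimate.}
Normalize $P$ so that $|P_\gamma|\leq1$, and fix $\beta\geq\beta_0$. Suppose that $V_h$ has an interpolant satisfying \eqref{eq:interp} with the local mesh size. This holds for $V_h^E$. It also holds for the standard elements of degree $k$ on the perturbed mesh, which is shape regular. If $u\in H^s(\Omega)$ with $2m\leq s\leq k+1$, then
\begin{equation}\label{eq:rate}
\boxed{\tn u-u_h\tn\lesssim h^{s-m}\|u\|_{H^s(\Omega)}}
\end{equation}
uniformly in $P$. To see this, extend $u$ to $\IR^d$ by Stein's operator \cite{St70} and insert its interpolant in \eqref{eq:cea}. The boundary terms are bounded using
\begin{equation}
\|e\|^2_{T\cap\Gamma}\lesssim h_T^{-1}\|e\|_T^2+h_T\|\nabla e\|_T^2
\end{equation}
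which follows by extending $e$ from $T$, applying the trace theorem on a Lipschitz graph, and scaling.

\paragraph{Conditioning and Time Dependent Problems.}
On a quasiuniform mesh, inverse inequalities and Lemma \ref{lem:stab} with $P$ the identity give
\begin{equation}
a_h(v,v)\lesssim h^{-2m}\|v\|_{\Omega_h}^2\lesssim h^{-2m}\|v\|_\Omega^2,\qquad v\in V_h
\end{equation}
Explicit time stepping therefore has a step restriction of the same order as on a fitted mesh. A basis that is stable in $L^2(\Omega_h)$ is also stable in $L^2(\Omega)$. If in addition $\|v\|_\Omega\lesssim\tn v\tn$ on $V_h$, the stiffness matrix in such a basis has condition number $O(h^{-2m})$.

\section{Applications}\label{sec:appl}

\subsection{Second Order Boundary Value Problems}

Consider $-\nabla\cdot A\nabla u=f$ with Dirichlet conditions and a constant symmetric positive definite matrix $A$. Take $P=A^{1/2}\nabla$ and $\mathcal B_0w=A^{1/2}nw$. Then
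\begin{equation}
a_\Gamma(v,w)=(n\cdot A\nabla v,w)_\Gamma,\qquad b(v,w)=(\mathsf h^{-1}(n\cdot An)v,w)_\Gamma
\end{equation}
and \eqref{eq:method} is the classical Nitsche method. Theorem \ref{thm:nitsche} gives a single threshold $\beta_0$ for all $A$, whatever the strength and direction of the anisotropy. On the mesh of Theorem \ref{thm:hp}, unmodified Lagrange elements of any degree $p$ are stable with $\beta=Cp^{d+3}\log^2(1+p)$.

\subsection{Second Order Interface Problems}

Let two Lipschitz subdomains $\Omega_1,\Omega_2$ with constant diffusion coefficients $a_1,a_2>0$ meet along an interface $\Sigma$. Apply Theorem \ref{thm:main} with $J=2$, and use one finite element function $v_i$ for each subdomain, as in \cite{HH02}. With $\bar a=a_1a_2/(a_1+a_2)$, the harmonically weighted flux is $\bar a(\partial_nv_1+\partial_nv_2)$. Lemma \ref{lem:stab} holds on both sides, and $\bar a\leq a_i$, so
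\begin{equation}
\bar a\,\|\mathsf h^{1/2}(\partial_nv_1+\partial_nv_2)\|_\Sigma^2\lesssim\sum_{i=1}^2a_i\|\nabla v_i\|_{\Omega_i}^2
\end{equation}
The argument of Theorem \ref{thm:nitsche} then gives coercivity with the penalty $\beta\bar a\,\mathsf h^{-1}$ on the jump. The threshold for $\beta$ is independent of the contrast.

\subsection{Fourth Order Boundary Value Problems}

For the clamped biharmonic problem take $P=\Delta$, $\mathcal B_0w=\partial_nw$, and $\mathcal B_{e_i}w=-n_iw$. Then
\begin{align}
a_\Gamma(v,w)&=(\Delta v,\partial_nw)_\Gamma-(\partial_n\Delta v,w)_\Gamma\\
b(v,w)&=(\mathsf h^{-1}\partial_nv,\partial_nw)_\Gamma+(\mathsf h^{-3}v,w)_\Gamma
\end{align}
which are the abstract forms of \cite[Section 4.3]{BHL}. The analysis there uses the bound $\|\Delta v\|_{\Omega_h}\lesssim\|\Delta v\|_\Omega$, which is a case of Lemma \ref{lem:stab}. Thus \eqref{eq:rate} holds on every Lipschitz domain for the Argyris element on the perturbed mesh. It also holds for the extended Bogner--Fox--Schmit and cubic spline spaces of Theorem \ref{thm:spline}. The triharmonic problem is the case $P=\nabla\Delta$, with splines of degree $k\geq5$ and smoothness $r\geq2$.

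\end{document}
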